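\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\egd}{\operatorname{egd}}
\newcommand{\sdp}{\operatorname{sdp}}
\newcommand{\sla}{\operatorname{la}_{\boxtimes}}
\newcommand{\T}{{\mathsf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the forbidden minor characterization\\
of graphs with extreme Gram dimension at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has extreme Gram dimension at most $r$ if every linear function supported on its edges attains its maximum over the elliptope at a matrix of rank at most $r$. Eisenberg-Nagy, Laurent and Varvitsiotis proved that for $r=2$ this property has exactly two minimal forbidden minors. They also proved that, for 2-connected graphs on at least six nodes other than $K_{3,3}$, it is equivalent to being a minor of the strong product of a tree and $K_2$. We give a short, self-contained proof of both statements. The rank upper bounds come from first-order optimality conditions for generic weights, the lower bounds come from one sum of three squares, and the tree is constructed greedily.
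\end{abstract}

\noindent\textbf{Keywords:} semidefinite programming, elliptope, Gram representation, graph minor, strong product, Grothendieck constant.

\section{Introduction}

\subsection{Semidefinite programs over the elliptope}

The \emph{elliptope} $\mathcal E_n$ consists of the positive semidefinite $n\times n$ matrices with unit diagonal. A graph $G=(V,E)$ on $n$ nodes and a weight vector $w\in\R^E$ define the semidefinite program
\begin{equation}\label{eq:sdp}
\sdp(G,w)=\max\Big\{\sum_{\{i,j\}\in E}w_{ij}X_{ij}\ :\ X\in\mathcal E_n\Big\}.
\end{equation}
The best known example is the relaxation of max-cut used by Goemans and Williamson \cite{GW}. We write $\sdp_r(G,w)$ for the maximum in \eqref{eq:sdp} over matrices of rank at most $r$. The rank constraint destroys convexity, so it is useful to know on which graphs it can be dropped.

\begin{definition}[\cite{ELV}]
The \emph{extreme Gram dimension} $\egd(G)$ is the least $r\ge1$ such that $\sdp_r(G,w)=\sdp(G,w)$ for all $w\in\R^E$.
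\end{definition}

Thus $\egd(G)\le r$ means that the rank-$r$ Grothendieck constant of $G$ equals 1.

\subsection{The forbidden minors for rank two}

The graphs with $\egd(G)=1$ are the forests \cite{Lau}. The next case involves two graphs $F_3$ and $H_3$. Both contain the circuit $(v_1,v_{12},v_2,v_{23},v_3,v_{13})$ and its chord $\{v_1,v_3\}$. The remaining edges are $\{v_1,v_2\}$ and $\{v_2,v_3\}$ in $F_3$, and $\{v_2,v_{13}\}$ in $H_3$. So $F_3$ is a triangle with a further triangle built on each side, and $H_3$ is $K_4$ with two adjacent edges subdivided.

The \emph{strong largeur d'arborescence} $\sla(G)$ is the least $r\ge1$ such that $G$ is a minor of the strong product $T\boxtimes K_r$ for some tree $T$. The main result of Eisenberg-Nagy, Laurent and Varvitsiotis consists of the following two statements.

\begin{theorem}[{\cite[Theorem 5.1]{ELV}}]\label{thm:main}
A graph $G$ satisfies $\egd(G)\le2$ if and only if neither $F_3$ nor $H_3$ is a minor of $G$.
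\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{ELV}}]\label{thm:equiv}
For a 2-connected graph $G\ne K_{3,3}$ with at least six nodes, the following are equivalent:
\begin{itemize}
\item[(i)] $\egd(G)\le2$;
\item[(ii)] neither $F_3$ nor $H_3$ is a minor of $G$;
\item[(iii)] $\sla(G)\le2$.
\end{itemize}
\end{theorem}

\subsection{Relation with earlier work}

The proof in \cite{ELV} is the only one we know. Its geometric part studies faces of the elliptope and completions of extreme partial matrices. Its combinatorial part first treats chordal graphs. It then constructs chordal extensions, first for graphs without a $K_4$ minor and then in general, checking that the added edges create no forbidden minor. That part refines Kotlov's theorem \cite{Kot} on graphs with no $F_3$ or $K_4$ minor.

The bounds and properties of $\egd(\cdot)$ in Sections \ref{sec:prop} and \ref{sec:four} all appear in \cite{ELV}, and our analysis of homeomorphs of $K_4$ is a shortened form of that in \cite[Section 5.3]{ELV}. We also borrow ideas from elsewhere. The proof of Theorem \ref{thm:product} is a block version of the propagation arguments of Colin de Verdi\`ere \cite{CdV} and of positive semidefinite zero forcing \cite{BBF}. We carry it out with a partial reflection, a standard device in rigidity theory \cite{Hen}. The sum of squares in Lemma \ref{lem:lower} is a stress matrix certificate of the kind developed in \cite{LV}. The dimension count for $K_5$ is classical in factor analysis \cite{Sha} and is applied to semidefinite programs with generic costs in \cite{BVB}. The bounds for $K_5$ and $K_{3,3}$ are also instances of rank bounds of Li and Tam \cite{LT} and of Tsirelson (see \cite{GLL}). None of these results is assumed below.

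\subsection{Contributions and outline}

Our contribution is a new proof of Theorems \ref{thm:main} and \ref{thm:equiv}, based on two simplifications.

First, rank upper bounds need only be proved for a dense set of weights. For generic weights on $T\boxtimes K_r$, $K_5$ and $K_{3,3}$, a few lines of linear algebra show that \emph{every} optimal solution has small rank. This replaces all the facial geometry and matrix completion.

Second, we never add edges to the graph. We move a separating pair of nodes into the unexplored part of the graph. As long as a circuit is left behind, a failure to move displays $F_3$ or $H_3$ on six explicit nodes (Lemma \ref{lem:step}). This replaces the chordal case and both extension theorems. The only graph-theoretic result we quote is Menger's theorem.

Section \ref{sec:prel} fixes notation. Section \ref{sec:prop} treats minors and the bound $\egd(G)\le\sla(G)$. Section \ref{sec:four} treats $F_3$, $H_3$, $K_5$ and $K_{3,3}$. Section \ref{sec:structure} constructs the tree and completes the proof.

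\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}

Graphs are finite and simple. A \emph{pair} is a set of two distinct nodes. For $C\subseteq V$, we write $G[C]$ for the induced subgraph, $G\setminus C$ for $G[V\setminus C]$, and $N(C)$ for the set of nodes outside $C$ with a neighbor in $C$. Components are identified with their node sets. A \emph{homeomorph} of a graph $M$ is a subdivision of $M$, and its \emph{corners} are the nodes of $M$.

The graph $T\boxtimes K_r$ consists of disjoint cliques $V_t$ of size $r$, one for each node $t$ of $T$, with all edges between $V_s$ and $V_t$ whenever $\{s,t\}$ is an edge of $T$.

To exhibit a copy of $H_3$, we name a triangle and three paths of lengths $1,2,2$ that lead to its three nodes from a common starting node and are otherwise disjoint.

For distinct nodes $s,t$ of a graph $M$, let $M_{st}$ be obtained by deleting the edge $\{s,t\}$, if present, and adding a new node $z$ adjacent to $s$ and $t$.

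\begin{lemma}\label{lem:ear}
Let $G$ be 2-connected.
\begin{itemize}
\item[(i)] If $G$ is not a circuit, then some two nodes are joined by three internally disjoint paths.
\item[(ii)] If $G$ contains a homeomorph of $M$ and $2\le|V(M)|<|V(G)|$, then $G$ contains a homeomorph of some $M_{st}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be a set of at least two nodes. By Menger's theorem, each node outside $U$ lies on a path meeting $U$ exactly in its two ends. For (i), take a circuit of $G$. Either it has a chord, or it misses a node and we take its node set as $U$. In (ii) we are done if the given homeomorph subdivides some edge $\{s,t\}$. Otherwise $M$ is a subgraph of $G$ and we take $U=V(M)$.
\end{proof}

\subsection{Optimal configurations}

A \emph{configuration} $u=(u_i)_{i\in V}$ is a family of unit vectors in some space $\R^d$. Its \emph{rank} is the dimension of their span, and its \emph{value} is
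\[
w(u)=\sum_{\{i,j\}\in E}w_{ij}\,u_i^\T u_j .
\]
The elements of $\mathcal E_n$ are the Gram matrices of configurations, and the two notions of rank agree. We call $u$ \emph{optimal} if $w(u)=\sdp(G,w)$. We set $w_{ij}=0$ when $\{i,j\}\notin E$.

In an optimal configuration, $u_i$ maximizes the linear function $p\mapsto p^\T\sum_jw_{ij}u_j$ on the unit sphere. Hence there are scalars $\lambda_i$ with
\begin{equation}\label{eq:stat}
\sum_{j\in V}w_{ij}u_j=\lambda_iu_i\qquad(i\in V).
\end{equation}

\begin{lemma}\label{lem:dense}
If an optimal configuration of rank at most $r$ exists for every $w$ in a dense subset of $\R^E$, then $\egd(G)\le r$.
\end{lemma}

\begin{proof}
Since $|w(u)-w'(u)|\le\|w-w'\|_1$ for all $u$, the functions $\sdp(G,\cdot)$ and $\sdp_r(G,\cdot)$ are continuous. They agree on a dense set, and hence everywhere.
\end{proof}

\section{Two properties of the extreme Gram dimension}\label{sec:prop}

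\subsection{Minors and blocks}

\begin{lemma}\label{lem:minor}
\begin{itemize}
\item[(i)] If $M$ is a minor of $G$, then $\egd(M)\le\egd(G)$.
\item[(ii)] If every block of $G$ has extreme Gram dimension at most $r$, then so does $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a subgraph, extend the weights by zeros. Now let $M=G/e$ with $e=\{a,b\}$, and let $w$ be a weight vector on $M$. Lift $w$ to $G$ by putting the weight of each edge of $M$ on one of its preimages, and zero on all other edges. Configurations of $M$ then correspond to configurations of $G$ with $u_a=u_b$, with the same value.

Let $r=\egd(G)$. For $k\ge1$, let $u^k$ be a configuration in $\R^r$ that is optimal when $e$ is given weight $k$. Comparing it with an optimal configuration of $M$ gives
\[
w(u^k)-\sdp(M,w)\ \ge\ k\big(1-(u^k_a)^\T u^k_b\big)\ \ge\ 0 .
\]
The left side is bounded in $k$. So any limit point $u$ of the sequence $(u^k)$ has $u_a=u_b$ and $w(u)\ge\sdp(M,w)$. It is an optimal configuration of $M$ in $\R^r$.

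(ii) By induction it suffices to treat the union of two graphs sharing at most one node. Choose an optimal configuration in $\R^r$ for each, and apply an orthogonal map to one of them so that they agree on the shared node. The combined configuration maximizes both parts of the objective.
\end{proof}

\subsection{Strong products with a tree}

\begin{theorem}\label{thm:product}
Every graph $G$ satisfies $\egd(G)\le\sla(G)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:minor} it suffices to show $\egd(T\boxtimes K_r)\le r$ for a tree $T$. By Lemma \ref{lem:dense} we may assume that the matrix $(w_{ij})_{i\in V_s,\,j\in V_t}$ is nonsingular for every edge $\{s,t\}$ of $T$. Let $u$ be optimal, and let $L_t$ be the span of the vectors $u_i$ with $i\in V_t$.

Fix an edge $\{s,t\}$ of $T$, and let $P$ be the orthogonal projection onto $L_s^\perp$. Let $D$ be the union of the cliques $V_{t'}$ with $t'$ in the component of $T\setminus\{s\}$ containing $t$. Apply the reflection $I-2P$ to the vectors $u_j$ with $j\in D$. This reflection fixes $L_s$ pointwise and $N(D)=V_s$, so no inner product along an edge changes. The new configuration is therefore optimal too.

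For $i\in V_s$, apply $P$ to \eqref{eq:stat} for both configurations. As $Pu_i=0$, we obtain
\[
\sum_{j\notin D}w_{ij}Pu_j+\sum_{j\in D}w_{ij}Pu_j=0,
\qquad
\sum_{j\notin D}w_{ij}Pu_j-\sum_{j\in D}w_{ij}Pu_j=0 .
\]
The neighbors of $i$ in $D$ are the nodes of $V_t$, so $\sum_{j\in V_t}w_{ij}Pu_j=0$ for all $i\in V_s$. Nonsingularity gives $Pu_j=0$ for all $j\in V_t$, that is, $L_t\subseteq L_s$. By symmetry $L_t=L_s$. As $T$ is connected, all the spaces $L_t$ coincide, and $u$ has rank at most $r$.
\end{proof}

\section{The extreme Gram dimension of four small graphs}\label{sec:four}

\subsection{The graphs $F_3$ and $H_3$}

\begin{lemma}\label{lem:lower}
We have $\egd(F_3)\ge3$ and $\egd(H_3)\ge3$.
\end{lemma}

\begin{proof}
Put $\varepsilon=0$ for $F_3$ and $\varepsilon=1$ for $H_3$. Writing $u_\alpha$ for the unit vector at $v_\alpha$, consider
\[
\Phi(u)=\|u_1+u_2-\sqrt2\,u_{12}\|^2+\|u_2+u_3-\sqrt2\,u_{23}\|^2
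+\|u_1+u_3-\varepsilon u_2-\sqrt{2+\varepsilon}\,u_{13}\|^2 .
\]
When $\varepsilon=1$, the terms $u_1^\T u_2$ and $u_2^\T u_3$ cancel in the expansion. In both cases, therefore, only inner products along edges remain, and $\Phi(u)$ is a constant minus $w(u)$ for some weight vector $w$ on the graph.

If $u_1,u_2,u_3$ are orthonormal, the other three unit vectors can be chosen so that $\Phi(u)=0$. Hence every optimal configuration has $\Phi(u)=0$. The first two squares then give $\|u_1+u_2\|^2=\|u_2+u_3\|^2=2$, so $u_2$ is orthogonal to $u_1$ and $u_3$. The third gives $2+\varepsilon+2u_1^\T u_3=2+\varepsilon$. Thus $u_1,u_2,u_3$ are orthonormal in every optimal configuration.
\end{proof}

\subsection{The graphs $K_5$ and $K_{3,3}$}

\begin{lemma}\label{lem:special}
We have $\egd(K_5)\le2$ and $\egd(K_{3,3})\le2$.
\end{lemma}

\begin{proof}
For $K_5$, suppose that $w$ has an optimal configuration of rank at least 3. By \eqref{eq:stat}, the symmetric $5\times5$ matrix with off-diagonal entries $w_{ij}$ and diagonal entries $-\lambda_i$ has nullity at least 3. So it equals $\alpha pp^\T+\beta qq^\T$ with $\alpha,\beta\in\R$ and orthonormal $p,q\in\R^5$. The quadruples $(\alpha,\beta,p,q)$ form a manifold of dimension $1+1+4+3=9$, whose image in $\R^E=\R^{10}$ under a smooth map has measure zero. Now apply Lemma \ref{lem:dense}.

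For $K_{3,3}$, arrange the weights in a $3\times3$ matrix $B=(b_{ik})$. Let $\widehat B$ be the $3\times3$ matrix with rows $(b_{ik}b_{jk})_{k=1}^3$ for $1\le i<j\le3$. The polynomial $\det B\cdot\det\widehat B$ is not identically zero: if $B$ has zeros on the diagonal and ones elsewhere, then $\det B=2$ and $\widehat B$ is a permutation matrix. By Lemma \ref{lem:dense} we may assume that $B$ and $\widehat B$ are nonsingular.

Let $u$ be optimal, and let the rows of $U_1$ and $U_2$ be its vectors on the two color classes. Equation \eqref{eq:stat} reads
\[
BU_2=\Lambda_1U_1,\qquad B^\T U_1=\Lambda_2U_2,
\]
with $\Lambda_1,\Lambda_2$ diagonal. Since $U_2=B^{-1}\Lambda_1U_1$, the rank of $u$ is that of $U_1$. Suppose that it is 3. Then $U_1$ can be cancelled from $B^\T U_1=\Lambda_2B^{-1}\Lambda_1U_1$. Hence $\Lambda_2$ is nonsingular and $B\Lambda_2^{-1}B^\T=\Lambda_1$. The off-diagonal entries of this identity say that the diagonal of $\Lambda_2^{-1}$ lies in the kernel of $\widehat B$, a contradiction.
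\end{proof}

\section{Graphs with no $F_3$ or $H_3$ minor}\label{sec:structure}

It remains to prove the following combinatorial statement.

\begin{theorem}\label{thm:structure}
If $G\ne K_{3,3}$ is 2-connected, has at least six nodes, and has no $F_3$ or $H_3$ minor, then $\sla(G)\le2$.
\end{theorem}

Until the end of its proof, $G=(V,E)$ denotes a graph satisfying these hypotheses. The parts of $G$ still to be explored will always have the following form.

\begin{definition}
A \emph{flap} is a nonempty set $C\subseteq V$ such that $G[C]$ is connected, $|N(C)|=2$, and $G\setminus C$ contains a circuit.
\end{definition}

If $C\neq\emptyset$ and $G\setminus C$ contains a circuit, then $|N(C)|\ge2$ by 2-connectivity. So to verify the condition on $N(C)$, it is enough to show that $N(C)$ is contained in a pair.

\subsection{Moving into a flap}

The next lemma is the key step.

\begin{lemma}\label{lem:step}
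For every flap $C$ there is a pair $S\subseteq C\cup N(C)$ with $S\cap C\ne\emptyset$ and $N(C\setminus S)\subseteq S$.
\end{lemma}

\begin{proof}
Let $N(C)=\{a,b\}$, and let $A$ and $B$ be the sets of neighbors of $a$ and $b$ in $C$. If $|A|=1$, take $S=A\cup\{b\}$. If $|B|=1$, take $S=B\cup\{a\}$. If $|A\cup B|=2$, take $S=A\cup B$. In the remaining case there are two different pairs $A'\subseteq A$ and $B'\subseteq B$, and we derive a contradiction by contracting edges inside and outside $C$.

If $A'$ and $B'$ are disjoint, contract a shortest path between them in $G[C]$; this path contains just one node of each. We may thus write $A'=\{x,y\}$ and $B'=\{y,z\}$ with $x,y,z$ distinct. As long as $C$ has a further node, contract that node into one of its neighbors in $C$. This leaves a connected graph on $\{x,y,z\}$.

By Menger's theorem there are two disjoint, possibly trivial, paths from $\{a,b\}$ to a circuit of $G\setminus C$. They avoid $C$, since a path that enters $C$ and leaves it again contains both $a$ and $b$. Contracting these paths, and then edges of the circuit, produces a triangle $\{a,b,c\}$ outside $C$.

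If $y$ is adjacent to both $x$ and $z$, then the triangles $\{a,x,y\}$, $\{b,y,z\}$ and $\{a,b,c\}$ form $F_3$. Otherwise $x$ is adjacent to $z$, and by symmetry we may assume that $y$ is adjacent to $x$. Then the triangle $\{a,x,y\}$ and the paths $(b,c,a)$, $(b,z,x)$, $(b,y)$ form $H_3$.
\end{proof}

\subsection{Choosing the initial pairs}

Let $W$ be the wheel with rim $(1,2,3,4)$ and hub $h$. The assumptions on the size of $G$ and on $K_{3,3}$ enter through the following lemma.

\begin{lemma}\label{lem:wheel}
The graph $G$ contains no homeomorph of $W$ or of $K_{3,3}$.
\end{lemma}

\begin{proof}
Every graph $W_{st}$ contains $H_3$. Indeed, by symmetry we may take $s=1$ and $t\in\{2,3,h\}$. Use the triangle $\{2,3,h\}$ and the following paths:
\[
\begin{array}{llll}
t=2:&(1,z,2),&(1,4,3),&(1,h);\\
t=3:&(1,2),&(1,z,3),&(1,4,h);\\
t=h:&(1,2),&(1,4,3),&(1,z,h).
\end{array}
\]
As $|V|\ge6$, Lemma \ref{lem:ear}(ii) shows that $G$ contains no homeomorph of $W$.

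Suppose that $G$ contains a homeomorph of $K_{3,3}$. If $|V|\ge7$, then some $(K_{3,3})_{st}$ is a minor of $G$, by Lemma \ref{lem:ear}(ii). Contracting any edge of $K_{3,3}$ gives $W$. Choosing an edge that avoids $s$ and $t$, we obtain a minor $W_{st}$, and hence an $H_3$ minor.

If $|V|=6$, then $G$ contains $K_{3,3}$, with classes $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and a further edge, say $\{a_1,a_2\}$. The triangle $\{a_1,a_2,b_3\}$ and the paths $(a_3,b_1,a_1)$, $(a_3,b_2,a_2)$, $(a_3,b_3)$ form $H_3$.
\end{proof}

\begin{lemma}\label{lem:start}
If $G$ is not a circuit, there are pairs $S_1,S_2$, possibly equal, such that every component $C$ of $G\setminus(S_1\cup S_2)$ is a flap with $N(C)=S_1$ or $N(C)=S_2$.
\end{lemma}

\begin{proof}
\textbf{Case 1:} $G$ contains no homeomorph of $K_4$. By Lemma \ref{lem:ear}(i), some nodes $a,b$ are joined by three internally disjoint paths. Put $S_1=S_2=\{a,b\}$. No component of $G\setminus\{a,b\}$ meets two of the three paths, because a shortest path in $G\setminus\{a,b\}$ connecting two of them would complete a homeomorph of $K_4$. So each component misses the circuit formed by two of the paths, and is a flap.

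\textbf{Case 2:} $G$ contains a homeomorph of $K_4$. By Lemma \ref{lem:ear}(ii) we can choose one, with corners $1,2,3,4$, whose path $P$ between 1 and 3 has an internal node. Let $P'$ be its path between 2 and 4. Since $G$ has no $H_3$ minor, the other four paths are single edges. They form a circuit $Z=(1,2,3,4)$. Put $S_1=\{1,3\}$ and $S_2=\{2,4\}$.

Every component of $G\setminus(S_1\cup S_2)$ misses $Z$, so it suffices to show that none has neighbors in both $S_1$ and $S_2$. If one does, there is a path from $P$ to $P'$ using no edge of $Z$. Let $Q$ be a shortest such path, with ends $x\in P$ and $y\in P'$. Its internal nodes avoid $P$ and $P'$. There are three possibilities.
\begin{itemize}
\item Both $x$ and $y$ are corners. Then $\{x,y\}$ is an edge of $Z$, so $Q$ has an internal node. Replacing this edge by $Q$ gives a homeomorph of $H_3$.
\item Exactly one of $x,y$ is a corner. Then $Z\cup P\cup P'\cup Q$ is a homeomorph of $W$ with this corner as hub.
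\item Neither is a corner. Then $Z\cup P\cup P'\cup Q$ is a homeomorph of $K_{3,3}$ with classes $\{1,3,y\}$ and $\{2,4,x\}$.
\end{itemize}
The first is excluded by hypothesis, and the other two by Lemma \ref{lem:wheel}.
\end{proof}

\subsection{Growing the tree}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
A circuit is a minor of $T\boxtimes K_2$ for a long enough path $T$, so assume that $G$ is not a circuit. We grow a tree $T$, with a pair $S_t\subseteq V$ assigned to each node $t$. With $X=\bigcup_tS_t$, we maintain three properties:
\begin{itemize}
\item[(a)] for each $v\in X$, the nodes $t$ with $v\in S_t$ form a subtree of $T$;
\item[(b)] each edge of $G[X]$ is contained in $S_s\cup S_t$ for some edge $\{s,t\}$ of $T$;
\item[(c)] each component $C$ of $G\setminus X$ is a flap, and $N(C)=S_t$ for some $t$.
\end{itemize}
We start with a single edge whose ends carry the pairs of Lemma \ref{lem:start}.

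If $X\ne V$, choose $C$ and $t$ as in (c), and attach to $t$ a new leaf carrying the pair $S$ of Lemma \ref{lem:step}. This enlarges $X$ by the nonempty set $S\cap C$. Property (a) persists because the other nodes of $S$ lie in $N(C)=S_t$. Property (b) persists because each new edge of $G[X]$ lies in $S\cup N(C)$. Finally, each new component $C'$ of $G\setminus X$ is a component of $G[C\setminus S]$. It satisfies $N(C')\subseteq S$, and $G\setminus C'$ contains any circuit of $G\setminus C$. So $C'$ is a flap with $N(C')=S$, and (c) persists.

Eventually $X=V$. In $T\boxtimes K_2$, label the two nodes of each clique $V_t$ with the two elements of $S_t$. By (a), the nodes with any given label induce a connected subgraph. By (b), two of these subgraphs are joined by an edge whenever their labels are adjacent in $G$. Hence $G$ is a minor of $T\boxtimes K_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:equiv}]
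By Lemmas \ref{lem:minor}(i) and \ref{lem:lower}, a graph with $\egd(G)\le2$ has no $F_3$ or $H_3$ minor. This gives necessity in Theorem \ref{thm:main} and (i)$\Rightarrow$(ii) in Theorem \ref{thm:equiv}. The implication (ii)$\Rightarrow$(iii) is Theorem \ref{thm:structure}, and (iii)$\Rightarrow$(i) follows from Theorem \ref{thm:product}.

Now let $G$ be any graph with no $F_3$ or $H_3$ minor. Each block of $G$ is a subgraph of $K_5$, is $K_{3,3}$, or satisfies the hypotheses of Theorem \ref{thm:structure}. In the first two cases its extreme Gram dimension is at most 2 by Lemmas \ref{lem:minor}(i) and \ref{lem:special}, and in the third by Theorems \ref{thm:structure} and \ref{thm:product}. Lemma \ref{lem:minor}(ii) gives $\egd(G)\le2$.
\end{proof}

Both forbidden minors are minimal, since neither is a minor of the other: $H_3$ has fewer edges than $F_3$, and $F_3$ is outerplanar while $H_3$ has a $K_4$ minor.

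\end{document}
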